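\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem \ref{thm:main}}
\newtheorem*{maincorollary}{Corollary \ref{cor:groups}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\fgMod}{mod}
\newcommand{\W}{\mathfrak{W}}
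\newcommand{\X}{\mathfrak{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ne}{\mathcal{N}}
\newcommand{\Po}{\mathcal{P}}

\title{Two-term silting and the homotopy types of picture spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every finite connected CW complex is a homotopy retract of the classifying space of the $\tau$-cluster morphism category of a finite dimensional algebra. The ground field is arbitrary, and the algebra can be chosen either with radical cube zero or symmetric. In particular, every finitely presented group is a retract of the fundamental group of such a space. The main ingredient is a family of square-zero extensions over which prescribed inequalities are preserved when a two-term presilting object is enlarged.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Much of two-term silting theory proceeds by reduction. A two-term presilting object $U$ over a finite dimensional algebra $\Lambda$ cuts out a wide subcategory $J(U)$ of $\fgMod\Lambda$. This subcategory is itself a module category \cite{Jas15}, so the process can be repeated. The $\tau$-cluster morphism category $\W_\Lambda$ records all such reductions at once. It was introduced for hereditary algebras by Igusa--Todorov \cite{IT17}, and extended to all finite dimensional algebras by Buan--Marsh \cite{BM21} and Buan--Hanson \cite{BH23}. B{\o}rve \cite{Bor21} reconstructed it from silting reduction and extended it to non-positive dg algebras. His description is the one used here.

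The category was designed for the sake of its classifying space $\X_\Lambda$, called the \emph{picture space} of $\Lambda$. This space is a $K(\pi,1)$ for the picture group of \cite{ITW16} when $\Lambda$ is representation finite and hereditary \cite{IT17}, and it is also a $K(\pi,1)$ when $\Lambda$ is a Nakayama algebra \cite{HI21}. The standard method is to show that $\X_\Lambda$ is locally CAT(0). One requirement of that method is a faithful functor from $\W_\Lambda$ to a group, and such a functor is now known to exist for all algebras over algebraically closed fields \cite{Bor26,Tre26}. Another is a pairwise compatibility property, which fails for some preprojective algebras \cite{BaH22}. Whether $\X_\Lambda$ is a $K(\pi,1)$ for every $\Lambda$ is recorded as an open question in \cite[\S1.1]{Bor26}; see also \cite[\S1]{BK26}.

Behind this lies a broader question: what does representation theory force on the homotopy type of a picture space? We show that, as far as finite retracts are concerned, it forces nothing beyond connectedness. Recall that $K$ is a \emph{homotopy retract} of $X$ if there are maps $K\to X\to K$ whose composite is homotopic to the identity.

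\begin{maintheorem}
Let $k$ be a field and let $K$ be a finite connected CW complex. There is a finite dimensional $k$-algebra $\Lambda$ with $\rad^3\Lambda=0$ such that $K$ is a homotopy retract of $\X_\Lambda$. There is also a finite dimensional symmetric $k$-algebra $\Gamma$ such that $K$ is a homotopy retract of $\X_\Gamma$.
\end{maintheorem}

Consequently, a homotopy invariant property that passes to retracts can hold for all picture spaces only if it holds for all finite connected complexes. Asphericity is one such property. Here are some further consequences.

\begin{maincorollary}
Over any field, the following hold.
\begin{enumerate}
\item Every finitely presented group is a retract of $\pi_1(\X_\Lambda)$ for some $\Lambda$. In particular, these groups can have torsion, and can have finitely presented retracts with unsolvable word problem.
\item There is one algebra $\Lambda$ such that $\pi_1(\X_\Lambda)$ contains every finitely presented group.
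\item For every $i\geq2$, every finitely generated abelian group is a direct summand of $\pi_i(\X_\Lambda)$ for some $\Lambda$.
\end{enumerate}
\end{maincorollary}

The same algebras show that every finite connected complex is a homotopy retract of the simplicial complex of two-term presilting objects of some algebra (Corollary \ref{cor:delta}). For a $\tau$-tilting finite algebra, that complex is a sphere \cite{DIJ19}.

Two limitations should be noted. Our algebras are $\tau$-tilting infinite, and we make no claim about the $\tau$-tilting finite case. Also, for general algebras, \cite{Bor26} reserves the name \emph{picture group} for the subgroup of $\pi_1(\X_\Lambda)$ generated by loops attached to bricks. Our results concern the whole fundamental group; see Remark \ref{rem:bricks}.

\textbf{Outline.} Section \ref{sec:prelims} recalls the description of $\W_\Lambda$. In Section \ref{sec:ext} we show that a suitable square-zero extension makes the comparison between two prescribed dimensions persist when a presilting object is enlarged (Corollary \ref{cor:persist}). The dimension count involved is the classical one for generalised Kronecker quivers. Keeping presilting objects apart by means of walls is an idea that also appears in Terland's work on disconnected mutation quivers \cite{Ter21}.

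In Section \ref{sec:algebra} we attach an algebra to a flag complex $K$ and construct a functor from the poset of non-empty faces of $K$ to its $\tau$-cluster morphism category. A face is sent to the subcategory on which certain arrows act invertibly. The empty face would provide a cone point, but the algebra is arranged so that the corresponding subcategory is not an object of $\W_\Lambda$.

The main difficulty is to rule out every other null-homotopy without classifying the presilting objects of a wild algebra. In Section \ref{sec:locate} we use the persistent comparisons to assign faces of $K$ to all presilting objects. Section \ref{sec:retract} turns this assignment into a retraction. Its target is the nerve of the face poset with all vertices identified, a device related to the interval monoids of Dehornoy--Wehrung \cite{DW16}.

\section{Notation and preliminaries}\label{sec:prelims}

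We fix a field $k$ and write $D=\Hom_k(-,k)$. Algebras are finite dimensional over $k$, and modules are finitely generated right modules. Paths are composed from left to right, so an arrow $a\colon p\to q$ acts as a map $Ne_p\to Ne_q$ on a module $N$.

Let $\per(\Lambda)$ be the bounded homotopy category of finitely generated projective $\Lambda$-modules, with suspension $\Sigma$. A complex in it is \emph{two-term} if it is concentrated in degrees $-1$ and $0$. We put $\E(X,Y)=\Hom(X,\Sigma Y)$. Throughout, a \emph{presilting object} means a two-term complex $U$ with $\E(U,U)=0$. Basic presilting objects are considered up to isomorphism, and $U\subseteq U'$ means that $U$ is a direct summand of $U'$.

For a two-term complex $X$ and a module $N$, the spaces $\Hom(X,N)$ and $\E(X,N)$ are the kernel and the cokernel of $\Hom_\Lambda(X^0,N)\to\Hom_\Lambda(X^{-1},N)$. We denote their dimensions by $h(X,N)$ and $e(X,N)$. By the Snake Lemma, a short exact sequence $0\to N_1\to N_2\to N_3\to0$ induces an exact sequence
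\begin{equation}\label{eq:six}
0\to\Hom(X,N_1)\to\Hom(X,N_2)\to\Hom(X,N_3)\to\E(X,N_1)\to\E(X,N_2)\to\E(X,N_3)\to0,
\end{equation}
which is natural in $X$. For a presilting object $U$, set
\[J(U)=\{N\in\fgMod\Lambda\mid h(U,N)=e(U,N)=0\}.\]
Equivalently, $J(U)$ consists of the modules $N$ such that $\Hom(-,N)$ vanishes on $\thick(U)$.

\begin{theorem}[{\cite[Propositions 3.9 and 3.11, Corollary 3.13, Definition 5.1, Theorem 5.4]{Bor21}}]\label{thm:W}
The $\tau$-cluster morphism category $\W_\Lambda$ has the following description.
\begin{enumerate}
\item The objects are the subcategories $J(U)$, for $U$ basic presilting. We have $J(U)=J(\widetilde U)$ if and only if $\thick(U)=\thick(\widetilde U)$.
\item For each $U$, the morphisms with domain $J(U)$ correspond bijectively to the basic presilting objects $U'\supseteq U$. The morphism $[U,U']$ corresponding to $U'$ has codomain $J(U')$, and $[U',U'']\circ[U,U']=[U,U'']$.
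\item We have $[U,U']=[\widetilde U,\widetilde U']$ if and only if $J(U)=J(\widetilde U)$ and $U'\cong\widetilde U'$ in $\per(\Lambda)/\thick(U)$.
\end{enumerate}
\end{theorem}

The quotient in (3) is Krull--Schmidt, and the images of $U'$ and $\widetilde U'$ in it are basic \cite{IY18}. Hence it suffices to check that these images have the same additive closure.

\begin{lemma}\label{lem:intrinsic}
If $[U,U']=[\widetilde U,\widetilde U']$ and $N\in J(U)$, then $h(U',N)=h(\widetilde U',N)$ and $e(U',N)=e(\widetilde U',N)$.
\end{lemma}
\begin{proof}
The cohomological functors $\Hom(-,N)$ and $\E(-,N)$ vanish on $\thick(U)$, so they factor through $\per(\Lambda)/\thick(U)$.
\end{proof}

We write $\Ne\mathcal C$ for the nerve of a category $\mathcal C$, so that $\X_\Lambda=|\Ne\W_\Lambda|$. By Theorem \ref{thm:W}(2), every $m$-simplex of $\Ne\W_\Lambda$ is represented by a chain $U_0\subseteq\dots\subseteq U_m$ of basic presilting objects. Faces and degeneracies are obtained by deleting and repeating terms.

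For a poset $\Po$, let $\overline{\Ne}\Po$ be the quotient of $\Ne\Po$ by its $0$-skeleton. Its simplices are weakly increasing chains in $\Po$, with all constant chains identified with the base point.

\begin{lemma}\label{lem:collapse}
If $|\Ne\Po|$ is connected, then the quotient map $|\Ne\Po|\to|\overline{\Ne}\Po|$ has a left inverse up to homotopy.
\end{lemma}
\begin{proof}
Up to homotopy, this map is the inclusion of $|\Ne\Po|$ into the space obtained by attaching a cone on the vertex set. The inclusion of the vertex set is null-homotopic by connectedness, so the identity of $|\Ne\Po|$ extends over the cone.
\end{proof}

\section{Presilting objects over square-zero extensions}\label{sec:ext}

\begin{setup}\label{setup:ext}
Let $B$ be an algebra, let $(N_j,N'_j)_j$ be a finite family of pairs of $B$-modules, and let $r\geq2$. Set
\[I=\bigoplus_j(DN_j\otimes_kN'_j)^{\oplus r},\qquad \Lambda=B\ltimes I.\]
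Thus $\Lambda=B\oplus I$ with $I^2=0$. We regard $B$-modules as $\Lambda$-modules through the projection $\Lambda\to B$.
\end{setup}

For a two-term complex $X$ over $\Lambda$, let $R_X$ be the space of chain endomorphisms of $X\otimes_\Lambda B$. If $N$ is a $B$-module, then $\Hom(X,N)$ and $\E(X,N)$ can be computed from $X\otimes_\Lambda B$. Each $g\in R_X$ therefore acts on both spaces by precomposition, and we denote these operators by $g$ as well.

\begin{lemma}\label{lem:comm}
Let $X$ be a presilting object over $\Lambda$. There are linear maps $\delta_{j,i}\colon\Hom(X,N_j)\to\E(X,N'_j)$, for $1\leq i\leq r$, such that the map
\[R_X\to\bigoplus_j\Hom_k\bigl(\Hom(X,N_j),\E(X,N'_j)\bigr)^{\oplus r},\qquad g\mapsto(\delta_{j,i}\circ g-g\circ\delta_{j,i})_{j,i},\]
is surjective.
\end{lemma}
\begin{proof}
Write $X^i=P^i\otimes_B\Lambda$ with $P^i$ projective over $B$. For projective $B$-modules $P$ and $Q$, we have
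\[\Hom_\Lambda(P\otimes_B\Lambda,Q\otimes_B\Lambda)=\Hom_B(P,Q)\oplus\Hom_B(P,Q\otimes_BI),\]
with composition $(f,\gamma)(f',\gamma')=(ff',(f\otimes1)\gamma'+\gamma f')$. Let $(d,\delta)$ be the differential of $X$, and let $\eta\in\Hom_B(P^{-1},P^0\otimes_BI)$. Since $\E(X,X)=0$, we can write
\[(0,\eta)=(g^0,\gamma^0)(d,\delta)-(d,\delta)(g^{-1},\gamma^{-1}),\]
where superscripts denote degrees. The first component says that $g=(g^{-1},g^0)$ belongs to $R_X$. The second reads
\begin{equation}\label{eq:eta}
\eta=(g^0\otimes1)\delta-\delta g^{-1}+\gamma^0d-(d\otimes1)\gamma^{-1}.
\end{equation}

Consider one of the summands $DN\otimes_kN'$ of $I$. The natural isomorphism $P^0\otimes_BDN\cong D\Hom_B(P^0,N)$ gives
\[\Hom_B(P^{-1},P^0\otimes_BDN\otimes_kN')\cong\Hom_k\bigl(\Hom_B(P^0,N),\Hom_B(P^{-1},N')\bigr).\]
Restricting to the subspace $\Hom(X,N)$ and projecting to the quotient $\E(X,N')$ defines a surjection onto $\Hom_k(\Hom(X,N),\E(X,N'))$. Let $\rho$ be the direct sum of these surjections over all summands of $I$, and put $(\delta_{j,i})=\rho(\delta)$.

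The components of $\gamma^0d$ correspond to maps with values in the image of $-\circ d$. The components of $(d\otimes1)\gamma^{-1}$ correspond to maps vanishing on the kernel of $-\circ d$. So $\rho$ annihilates both terms, and \eqref{eq:eta} gives $\rho(\eta)=(\delta_{j,i}\circ g-g\circ\delta_{j,i})_{j,i}$. As $\eta$ was arbitrary and $\rho$ is surjective, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:gap}
Let $X$ be a presilting object over $\Lambda$, and put $h=h(X,N_j)$ and $e=e(X,N'_j)$ for some $j$. Then either $h=e=0$, or $h>(r-1)e$, or $e>(r-1)h$.
\end{proposition}
\begin{proof}
We may assume that $h,e>0$. The $j$th component of the surjection in Lemma \ref{lem:comm} factors through the linear map
\[\End_k(k^h)\oplus\End_k(k^e)\to\Hom_k(k^h,k^e)^{\oplus r},\qquad(f,f')\mapsto(\delta_{j,i}f-f'\delta_{j,i})_i,\]
whose kernel contains $(1,1)$. Hence $rhe<h^2+e^2$. If $h\geq e$, then $re<h+e^2/h\leq h+e$. The case $e\geq h$ is symmetric.
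\end{proof}

\begin{corollary}\label{cor:persist}
Let $U\subseteq U'$ be presilting objects over $\Lambda$, and fix $j$. Put $f(X)=h(X,N_j)-e(X,N'_j)$. If $f(U)=0$, then $h(U,N_j)=e(U,N'_j)=0$. If $f(U)\neq0$, then $f(U')$ is non-zero and has the same sign as $f(U)$.
\end{corollary}
\begin{proof}
The first claim follows from Proposition \ref{prop:gap}, since $r\geq2$. For the second, write $U'=U\oplus Y$. If the claim fails, then $f(Y)$ and $f(U)$ are non-zero of opposite signs. The presilting object $X=U^{\oplus|f(Y)|}\oplus Y^{\oplus|f(U)|}$ then satisfies $f(X)=0$, although $h(X,N_j)$ and $e(X,N'_j)$ are not both zero. This contradicts the first claim.
\end{proof}

\section{The algebra of a flag complex}\label{sec:algebra}

A simplicial complex is \emph{flag} if every set of pairwise adjacent vertices is a face. The term \emph{non-adjacent} will only be applied to distinct vertices.

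\begin{setup}\label{setup:K}
Let $K$ be a finite connected flag complex with vertex set $V$, let $n=|V|\geq1$, and let $\Po$ be the poset of non-empty faces of $K$. Put $V_0=V\sqcup\{0\}$. Let $B$ be the path algebra of the quiver with vertices $p_v,q_v$ for $v\in V_0$, and with arrows
\[a_v\colon p_v\to q_v\quad(v\in V_0),\qquad c_v\colon p_0\to q_v\quad(v\in V).\]
Besides the simple modules $S_{p_v}$ and $S_{q_v}$, we use the following $B$-modules.
\begin{itemize}
\item For $v\in V_0$, the module $M_v$ is $k$ at $p_v$ and $q_v$ and zero elsewhere, with $a_v$ acting as the identity. We put $M=\bigoplus_{v\in V_0}M_v$.
\item The module $C$ is $k$ at $p_0$ and at each $q_v$ with $v\in V$, and zero elsewhere, with every $c_v$ acting as the identity.
\end{itemize}
Let $\Lambda$ be the algebra of Setup \ref{setup:ext} for $r=n+2$ and the following pairs:
\begin{enumerate}
\item[(a)] $(M,S_{q_v})$ and $(S_{p_v},M)$, for $v\in V_0$;
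\item[(b)] $(S_{p_v},S_{q_w})$, for every ordered pair $(v,w)$ of non-adjacent vertices of $K$;
\item[(c)] $(S_{p_0},S_{q_v})$, for $v\in V$;
\item[(d)] $(C,S_{q_0})$.
\end{enumerate}
\end{setup}

We have $(\rad B)^2=0$ and $I^2=0$. Also $\rad B\cdot I\cdot\rad B=0$, because one member of each pair is simple. Hence $\rad^3\Lambda=0$.

For $v\in V_0$, consider the two-term complex
\[u_v=\bigl(e_{q_v}\Lambda\xrightarrow{\ a_v\ }e_{p_v}\Lambda\bigr).\]
For any module $N$, the spaces $\Hom(u_v,N)$ and $\E(u_v,N)$ are the kernel and the cokernel of $a_v\colon Ne_{p_v}\to Ne_{q_v}$. We denote them by $\ker(a_v|N)$ and $\cok(a_v|N)$.

\begin{lemma}\label{lem:ext}
Let $w\in V$.
\begin{enumerate}
\item We have $\E(u_v,u_w)=0$ if $v=0$, if $v=w$, or if $v\in V$ is adjacent to $w$.
\item Every morphism $u_0\to\Sigma u_0$ factors through $u_w$.
\end{enumerate}
\end{lemma}
\begin{proof}
For arbitrary $v,w\in V_0$, we have
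\[\E(u_v,u_w)=e_{p_w}\Lambda e_{q_v}\big/\bigl(e_{p_w}\Lambda e_{p_v}a_v+a_we_{q_w}\Lambda e_{q_v}\bigr).\]
This quotient splits along the decomposition of $\Lambda$ into $B$ and the summands of $I$. The contribution of $B$ vanishes unless $w=0$ and $v\in V$. A summand $DN\otimes_kN'$ contributes
\[D\ker(a_w|N)\otimes_k\cok(a_v|N').\]
Note that every $a_v$ acts bijectively on $M$.

(1) Let $w\in V$. The only first member $N$ of a pair with $\ker(a_w|N)\neq0$ is $S_{p_w}$. Its partners are $M$ and the modules $S_{q_{w'}}$ with $w'\in V$ non-adjacent to $w$. For the values of $v$ in the statement, $\cok(a_v|N')$ vanishes for all these partners $N'$.

(2) The only pair contributing to $\E(u_0,u_0)$ is (d). So every class is represented by some $z\in e_{p_0}(DC\otimes_kS_{q_0})^{\oplus r}$. Since $c_w$ acts bijectively on $C$, we can write $z=c_wx$ with $x\in e_{q_w}(DC\otimes_kS_{q_0})^{\oplus r}$. Moreover $a_wx=0$, because $Ce_{p_w}=0$. Thus $x$ in degree $-1$ and zero in degree $0$ define a chain map $u_0\to u_w$. Its composite with the morphism $u_w\to\Sigma u_0$ given by $c_w$ is the class of $z$.
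\end{proof}

For each $v\in V$, choose a triangle
\begin{equation}\label{eq:Z}
u_0\to Z_v\to u_v^{\oplus m}\xrightarrow{\ \beta\ }\Sigma u_0
\end{equation}
in which $\beta$ is a right $\add(u_v)$-approximation. For each $w\in V$ equal or adjacent to $v$, choose a triangle
\begin{equation}\label{eq:Y}
Z_v^{\oplus m'}\to Y_{v,w}\to u_w\xrightarrow{\ \alpha\ }\Sigma Z_v^{\oplus m'}
\end{equation}
in which $\alpha$ is a left $\add(\Sigma Z_v)$-approximation. Being extensions of two-term complexes, $Z_v$ and $Y_{v,w}$ can be taken to be two-term.

\begin{lemma}\label{lem:U}
Let $\sigma\in\Po$ and $v\in\sigma$. Then $U=Z_v\oplus\bigoplus_{w\in\sigma}Y_{v,w}$ is presilting. The thick subcategory it generates is
\[\mathcal T_\sigma=\thick\bigl(u_w\mid w\in\sigma\cup\{0\}\bigr),\]
which does not depend on $v$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:ext}(1) and the triangles \eqref{eq:Z} and \eqref{eq:Y}, we have
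\begin{equation}\label{eq:Uu}
\E(U,u_w)=0\qquad(w\in\sigma).
\end{equation}
Let $w$ be $0$ or $v$. Applying $\Hom(u_w,-)$ to \eqref{eq:Z} gives an exact sequence
\[\Hom(u_w,u_v^{\oplus m})\to\E(u_w,u_0)\to\E(u_w,Z_v)\to\E(u_w,u_v^{\oplus m})=0.\]
The first map is surjective for $w=v$, since $\beta$ is an approximation. It is also surjective for $w=0$: every morphism $u_0\to\Sigma u_0$ factors through $u_v$ by Lemma \ref{lem:ext}(2), and hence through $\beta$. So $\E(u_0\oplus u_v,Z_v)=0$, and \eqref{eq:Z} gives $\E(Z_v,Z_v)=0$.

Now let $w\in\sigma$. Applying $\Hom(-,Z_v)$ to \eqref{eq:Y} gives an exact sequence
\[\Hom(Z_v^{\oplus m'},Z_v)\to\E(u_w,Z_v)\to\E(Y_{v,w},Z_v)\to\E(Z_v^{\oplus m'},Z_v)=0.\]
The first map is surjective by the choice of $\alpha$. Thus $\E(U,Z_v)=0$. Together with \eqref{eq:Uu} and \eqref{eq:Y}, this yields $\E(U,U)=0$.

The two triangles show that $U\in\mathcal T_\sigma$. Conversely, \eqref{eq:Y} puts $u_w$ in $\thick(U)$ for every $w\in\sigma$. As $v\in\sigma$, the triangle \eqref{eq:Z} then puts $u_0$ in $\thick(U)$.
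\end{proof}

Let $U_{v,\sigma}$ be the basic presilting object with the same additive closure as the object in Lemma \ref{lem:U}. By that lemma, $J(U_{v,\sigma})$ equals
\begin{equation}\label{eq:Wsigma}
W_\sigma=\{N\in\fgMod\Lambda\mid a_w\colon Ne_{p_w}\to Ne_{q_w}\text{ is bijective for all }w\in\sigma\cup\{0\}\}.
\end{equation}

\begin{proposition}\label{prop:section}
There is a functor $\iota\colon\Po\to\W_\Lambda$ that sends $\sigma$ to $W_\sigma$, and sends $\sigma\subseteq\sigma'$ to $[U_{v,\sigma},U_{v,\sigma'}]$ for any $v\in\sigma$.
\end{proposition}
\begin{proof}
We have $U_{v,\sigma}\subseteq U_{v,\sigma'}$ by construction. In $\per(\Lambda)/\mathcal T_\sigma$, the object $Z_v$ is zero and $Y_{v,w}\cong u_w$. So the image of $U_{v,\sigma'}$ has the same additive closure as $\bigoplus_{w\in\sigma'}u_w$. By Theorem \ref{thm:W}(3), the morphism is independent of $v$. To see that the composite $\sigma\subseteq\sigma'\subseteq\sigma''$ is respected, use one vertex $v\in\sigma$ for all three morphisms.
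\end{proof}

\section{Locating presilting objects}\label{sec:locate}

We keep Setup \ref{setup:K}. For a basic presilting object $U$ over $\Lambda$ and $v\in V_0$, put
\[x_v=h(U,S_{p_v}),\qquad y_v=e(U,S_{q_v}),\qquad t^+=h(U,M),\qquad t^-=e(U,M).\]
The pairs (a), (b) and (c) compare these numbers as follows:
\begin{enumerate}
\item[(a)] $y_v$ with $t^+$, and $x_v$ with $t^-$, for $v\in V_0$;
\item[(b)] $x_v$ with $y_w$, for non-adjacent $v,w\in V$;
\item[(c)] $x_0$ with $y_v$, for $v\in V$.
\end{enumerate}
By Corollary \ref{cor:persist}, each comparison is either the equality $0=0$ or a strict inequality. A strict inequality \emph{persists}, meaning that it also holds for every $U'\supseteq U$.

Applying \eqref{eq:six} to $0\to S_{q_v}\to M_v\to S_{p_v}\to0$ gives
\begin{equation}\label{eq:xy}
x_v\leq y_v+t^+,\qquad y_v\leq x_v+t^-.
\end{equation}
Call $U$ \emph{balanced} if $t^+=t^-=0$, that is, if $M\in J(U)$. In this case \eqref{eq:six} shows that $h(U,S_{q_v})=e(U,S_{p_v})=0$, and that the connecting map is an isomorphism
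\begin{equation}\label{eq:conn}
\Hom(U,S_{p_v})\cong\E(U,S_{q_v}).
\end{equation}
This isomorphism commutes with the action of $R_U$, as it comes from an exact sequence of $B$-modules. For balanced $U$ we write $s_v=x_v=y_v$. If $s_v=0$, then $S_{p_v}$ and $S_{q_v}$ both lie in $J(U)$. If $s_v>0$, then neither does.

\begin{lemma}\label{lem:balanced}
Let $U$ be balanced.
\begin{enumerate}
\item The set $\{v\in V\mid s_v>0\}$ is a face of $K$, possibly empty.
\item If $s_0>0$, then $s_v>s_0$ for some $v\in V$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Since $K$ is flag, it suffices to exclude non-adjacent $v,w$ with $s_v,s_w>0$. Write $H_v$ for the space in \eqref{eq:conn}, and $g_v$ for the action of $g\in R_U$ on it. We apply Lemma \ref{lem:comm}, keeping one copy of each of the pairs $(S_{p_v},S_{q_w})$ and $(S_{p_w},S_{q_v})$. This provides $\delta\colon H_v\to H_w$ and $\delta'\colon H_w\to H_v$ such that
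\[R_U\to\Hom_k(H_v,H_w)\oplus\Hom_k(H_w,H_v),\qquad g\mapsto(\delta g_v-g_w\delta,\ \delta'g_w-g_v\delta'),\]
is surjective. By cyclicity of the trace, the functional $(\eta,\eta')\mapsto\tr(\delta'\eta)+\tr(\delta\eta')$ vanishes on the image, so it is zero. Since the trace pairing is non-degenerate, $\delta=0$ and $\delta'=0$. Then the displayed surjection is the zero map although its target is non-zero, a contradiction.

(2) Put $s=\sum_{v\in V}s_v$. Applying \eqref{eq:six} to $0\to\bigoplus_{v\in V}S_{q_v}\to C\to S_{p_0}\to0$ gives
\[s_0-s\leq h(U,C)\leq s_0.\]
Proposition \ref{prop:gap} for the pair (d) therefore yields $s_0>(r-1)h(U,C)\geq(r-1)(s_0-s)$. In other words,
\[(r-1)s>(r-2)s_0=ns_0.\]
Suppose that $s_v\leq s_0$ for all $v\in V$. Proposition \ref{prop:gap} for the pairs (c) gives $(r-1)s_v<s_0$ for all $v\in V$. Summing over $v$, we obtain $(r-1)s<ns_0$, a contradiction.
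\end{proof}

Part (2) shows that the subcategory given by \eqref{eq:Wsigma} for $\sigma=\emptyset$ is not an object of $\W_\Lambda$.

\begin{definition}
A basic presilting object $U$ has \emph{type I} if it is balanced and $s_0=0$. It has \emph{type II} if it is balanced and $s_0>0$. It has \emph{type III} if it is not balanced.
\end{definition}

The type depends only on $J(U)$, and it does not decrease when $U$ is enlarged.

\begin{definition}
Fix a total order on $V$, and let $U$ be a basic presilting object.
\begin{enumerate}
\item An index $v\in V_0$ is \emph{active} if $y_v>t^+$ and $x_v>t^-$.
\item Let $v<w$ be non-adjacent active vertices of $K$. Then $v$ \emph{defeats} $w$ if $x_v>y_w$, and $w$ \emph{defeats} $v$ if $x_v<y_w$.
\item The \emph{location} $L(U)$ is the set of active $v\in V$ that are not defeated.
\item The \emph{origin} $O(U)$ is $\{v\in L(U)\mid y_v>x_0\}$ if $0$ is active, and is empty otherwise.
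\end{enumerate}
\end{definition}

In (2), exactly one of the two inequalities holds, because $x_v>0$. Hence the elements of $L(U)$ are pairwise adjacent, and $O(U)\subseteq L(U)$ are faces of $K$, possibly empty. If $U$ is balanced, then $v$ is active if and only if $s_v>0$. In that case Lemma \ref{lem:balanced}(1) gives
\begin{equation}\label{eq:Lbal}
L(U)=\{v\in V\mid s_v>0\}=\{v\in V\mid S_{p_v}\notin J(U)\}.
\end{equation}

\begin{proposition}\label{prop:monotone}
Let $U\subseteq U'$ be basic presilting objects.
\begin{enumerate}
\item We have $L(U)\subseteq L(U')$, with equality if $U$ has type III.
\item We have $O(U)=\emptyset$ if $U$ has type I, and $O(U)\neq\emptyset$ if $U$ has type II.
\item We have $O(U)=O(U')$ if $U$ has type II or III.
\end{enumerate}
\end{proposition}
\begin{proof}
By persistence, an index that is active for $U$ is active for $U'$.

Suppose first that $U$ has type III. We claim that an index $v$ that is inactive for $U$ is inactive for $U'$. By persistence, it suffices to show that $y_v<t^+$ or $x_v<t^-$ holds for $U$. Since $v$ is inactive, the only other possibility is that one of its two comparisons (a) reads $0=0$. If $y_v=t^+=0$, then $t^->0$, and \eqref{eq:xy} gives $x_v=0<t^-$. If $x_v=t^-=0$, then $t^+>0$, and \eqref{eq:xy} gives $y_v=0<t^+$. This proves the claim, so $U$ and $U'$ have the same active indices.

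The comparisons (b) between active vertices are strict, so they persist. Hence $L(U)=L(U')$. If $0$ is active, then $x_0>0$, so the comparisons (c) are strict and persist too. Hence $O(U)=O(U')$.

Now suppose that $U$ is balanced, and let $v\in L(U)$. Any $w$ non-adjacent to $v$ has $s_w=0$ by Lemma \ref{lem:balanced}(1). Thus $x_v>y_w$ and $x_w<y_v$ hold for $U$, and therefore for $U'$. So $w$ cannot defeat $v$ for $U'$, and $v\in L(U')$. This finishes (1).

If $U$ has type I, then $0$ is inactive and $O(U)=\emptyset$. If $U$ has type II, then $0$ is active for both $U$ and $U'$, and the comparisons (c) are strict for $U$. Thus the set $\{v\in V\mid y_v>x_0\}$ is the same for $U$ and $U'$. It is contained in $L(U)\subseteq L(U')$ by \eqref{eq:Lbal}, so it equals both $O(U)$ and $O(U')$. It is non-empty by Lemma \ref{lem:balanced}(2). This finishes (2) and (3).
\end{proof}

The next result says that locations and origins can be read off from morphisms in $\W_\Lambda$, to the extent that we need them.

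\begin{proposition}\label{prop:intrinsic}
Suppose that $[U,U']=[\widetilde U,\widetilde U']$ and that $U$ is balanced. Then $L(U')=L(\widetilde U')$. If $U$ has type I, then also $O(U')=O(\widetilde U')$.
\end{proposition}
\begin{proof}
Put $W=J(U)=J(\widetilde U)$ and $A=\{v\in V_0\mid S_{p_v}\notin W\}$. Both $U$ and $\widetilde U$ are balanced, and $A$ is the set of active indices of each. The modules $M$, $S_{p_v}$ and $S_{q_v}$ with $v\notin A$ lie in $W$. By Lemma \ref{lem:intrinsic}, the numbers $t^+$, $t^-$, $x_v$ and $y_v$ with $v\notin A$ agree for $U'$ and $\widetilde U'$. The indices in $A$ are active for both $U'$ and $\widetilde U'$, by persistence. So these two objects have the same active indices.

Consider a comparison (b) between $x_v$ and $y_w$. By Lemma \ref{lem:balanced}(1), at most one of $v,w$ lies in $A$. If neither does, then both numbers agree for $U'$ and $\widetilde U'$. If exactly one does, then the comparison is strict in favour of that vertex for both $U$ and $\widetilde U$, and it persists. In either case it has the same outcome for $U'$ and $\widetilde U'$. Hence $L(U')=L(\widetilde U')$.

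If $U$ has type I, then $0\notin A$. So at most one index in a comparison (c) lies in $A$, and the same argument applies to these comparisons. Hence $O(U')=O(\widetilde U')$.
\end{proof}

\section{Retracts of picture spaces}\label{sec:retract}

We still work in Setup \ref{setup:K}. To a chain $U_\bullet=(U_0\subseteq\dots\subseteq U_m)$ of basic presilting objects, we assign an $m$-simplex $\lambda(U_\bullet)$ of $\overline{\Ne}\Po$. If $O(U_m)=\emptyset$, it is the base point. Otherwise it is the class of $(\ell_0,\dots,\ell_m)$, where
\begin{equation}\label{eq:ell}
\ell_i=\begin{cases}O(U_m)&\text{if $U_i$ has type I},\\ L(U_i)&\text{if $U_i$ has type II or III}.\end{cases}
\end{equation}
The terms of type I form an initial segment of the chain. For the remaining terms, Proposition \ref{prop:monotone} shows that $O(U_m)=O(U_i)\subseteq L(U_i)$ and that $L(U_i)$ increases weakly with $i$. So $(\ell_0,\dots,\ell_m)$ is indeed a chain of non-empty faces.

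\begin{proposition}\label{prop:retraction}
This rule defines a simplicial map $\lambda\colon\Ne\W_\Lambda\to\overline{\Ne}\Po$. The composite $\lambda\circ\Ne\iota$ is the quotient map $\Ne\Po\to\overline{\Ne}\Po$.
\end{proposition}
\begin{proof}
Let $U_\bullet$ and $\widetilde U_\bullet$ represent the same simplex of $\Ne\W_\Lambda$. Then $U_i$ and $\widetilde U_i$ have the same type, and $[U_0,U_i]=[\widetilde U_0,\widetilde U_i]$ for all $i$. We distinguish three cases.
\begin{itemize}
\item If $U_0$ has type I, then all locations and origins of the two chains agree by Proposition \ref{prop:intrinsic}.
\item If $U_0$ has type II, then $O(U_m)$ and $O(\widetilde U_m)$ are non-empty by Proposition \ref{prop:monotone}. Only the second line of \eqref{eq:ell} is used, and the locations agree by Proposition \ref{prop:intrinsic}.
\item If $U_0$ has type III, then the location is constant along each chain by Proposition \ref{prop:monotone}(1). Both chains are sent to the base point.
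\end{itemize}
So $\lambda$ is well-defined on simplices.

Repeating a term, or deleting a term other than $U_m$, does not change the last term of the chain. These operations therefore commute with $\lambda$. Consider deleting $U_m$, where $m\geq1$. If $U_{m-1}$ has type II or III, then $O(U_{m-1})=O(U_m)$, so the deletion commutes with $\lambda$. If $U_{m-1}$ has type I, then $O(U_{m-1})=\emptyset$, so the shortened chain is sent to the base point. The corresponding face of $\lambda(U_\bullet)$ is the base point too, because either $O(U_m)=\emptyset$ or $\ell_0=\dots=\ell_{m-1}$. Thus $\lambda$ is simplicial.

Finally, let $\sigma_0\subseteq\dots\subseteq\sigma_m$ be a chain in $\Po$ and choose $v\in\sigma_0$. Its image under $\Ne\iota$ is represented by $U_{v,\sigma_0}\subseteq\dots\subseteq U_{v,\sigma_m}$. By \eqref{eq:Wsigma}, we have $M\in W_\sigma$, and $S_{p_w}\notin W_\sigma$ exactly when $w\in\sigma\cup\{0\}$. So $U_{v,\sigma_i}$ has type II, and its location is $\sigma_i$ by \eqref{eq:Lbal}. Hence $\ell_i=\sigma_i$ for all $i$.
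\end{proof}

To pass to symmetric algebras we need two lemmas. The functor $F$ in the first is due to Kaipel \cite{Kai24}, and its description by tensor products is given in \cite{BK26}.

\begin{lemma}\label{lem:idempotent}
Let $\Gamma$ be an algebra, let $\varepsilon\in\Gamma$ be an idempotent, and put $A=\Gamma/\Gamma\varepsilon\Gamma$. Then the category $\W_A$ is a retract of $\W_\Gamma$.
\end{lemma}
\begin{proof}
The triangle functor $-\otimes_\Gamma A\colon\per(\Gamma)\to\per(A)$ preserves presilting objects, because every map between induced projectives lifts. It also induces functors between the relevant Verdier quotients. Let $\overline U$ be the basic presilting object with the same additive closure as $U\otimes_\Gamma A$. By Theorem \ref{thm:W}, there is a functor $F\colon\W_\Gamma\to\W_A$ with $F[U,U']=[\overline U,\overline{U'}]$. On objects it is given by $J(\overline U)=J(U)\cap\fgMod A$.

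Consider the basic presilting objects $U$ with $\Sigma\varepsilon\Gamma\in\add(U)$. An $A$-module is $\tau$-rigid over $A$ if and only if it is $\tau$-rigid over $\Gamma$ \cite[Lemma 2.1]{AIR14}. By the correspondence between presilting objects and $\tau$-rigid pairs \cite[\S3]{AIR14}, the map $U\mapsto\overline U$ is therefore an isomorphism from the poset of these objects to the poset of all basic presilting objects over $A$. For these $U$ we have $J(U)\subseteq\fgMod A$, so $J(U)=J(\overline U)$.

Restrict $F$ to the full subcategory on these objects $J(U)$. The restriction is bijective on objects. By Theorem \ref{thm:W}(2), it is also bijective on the morphisms with any given domain. It is thus an isomorphism onto $\W_A$, and its inverse is a section of $F$.
\end{proof}

\begin{lemma}\label{lem:symmetric}
Every algebra $A$ is isomorphic to $\Gamma/\Gamma\varepsilon\Gamma$ for some symmetric algebra $\Gamma$ and some idempotent $\varepsilon\in\Gamma$.
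\end{lemma}
\begin{proof}
Let $T=\left(\begin{smallmatrix}k&A\\0&A\end{smallmatrix}\right)$ and $\varepsilon=\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$, so that $T/T\varepsilon T\cong A$. The trivial extension $\Gamma=T\ltimes DT$ is symmetric. The annihilator of $DT\cdot\varepsilon T$ in $T$ is $\{x\in T\mid\varepsilon Tx=0\}$, which is zero because $\varepsilon T$ is a faithful right $T$-module. Hence $DT\subseteq\Gamma\varepsilon\Gamma$, and $\Gamma/\Gamma\varepsilon\Gamma\cong T/T\varepsilon T\cong A$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $k$ be a field and let $K$ be a finite connected CW complex. There is a finite dimensional $k$-algebra $\Lambda$ with $\rad^3\Lambda=0$ such that $K$ is a homotopy retract of $\X_\Lambda$. There is also a finite dimensional symmetric $k$-algebra $\Gamma$ such that $K$ is a homotopy retract of $\X_\Gamma$.
\end{theorem}
\begin{proof}
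A finite CW complex is homotopy equivalent to a finite simplicial complex, and barycentric subdivisions are flag. So we may assume that $K$ is as in Setup \ref{setup:K}. Let $\Lambda$ be the algebra defined there. The space $|\Ne\Po|$ is homeomorphic to $K$. By Propositions \ref{prop:section} and \ref{prop:retraction}, the composite
\[|\Ne\Po|\xrightarrow{\ |\Ne\iota|\ }\X_\Lambda\xrightarrow{\ |\lambda|\ }|\overline{\Ne}\Po|\]
is the quotient map. It has a left homotopy inverse by Lemma \ref{lem:collapse}, which proves the first claim. By Lemmas \ref{lem:idempotent} and \ref{lem:symmetric}, the space $\X_\Lambda$ is a retract of $\X_\Gamma$ for some symmetric algebra $\Gamma$. The second claim follows.
\end{proof}

\begin{corollary}\label{cor:groups}
Over any field, the following hold.
\begin{enumerate}
\item Every finitely presented group is a retract of $\pi_1(\X_\Lambda)$ for some $\Lambda$. In particular, these groups can have torsion, and can have finitely presented retracts with unsolvable word problem.
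\item There is one algebra $\Lambda$ such that $\pi_1(\X_\Lambda)$ contains every finitely presented group.
\item For every $i\geq2$, every finitely generated abelian group is a direct summand of $\pi_i(\X_\Lambda)$ for some $\Lambda$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1), apply Theorem \ref{thm:main} to a presentation complex. Finitely presented groups with unsolvable word problem exist by the Novikov--Boone Theorem. For (2), apply (1) to a finitely presented group containing all finitely presented groups, which exists by \cite{Hig61}. For (3), apply Theorem \ref{thm:main} to a finite simply connected Moore space whose reduced homology is the given group in degree $i$, and use the Hurewicz Theorem.
\end{proof}

Let $\Delta(\Lambda)$ be the simplicial complex whose simplices are the non-zero basic presilting objects \cite{DIJ19}.

\begin{corollary}\label{cor:delta}
In Setup \ref{setup:K}, the complex $K$ is a retract of $\Delta(\Lambda)$.
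\end{corollary}
\begin{proof}
The location $L$ is an order-preserving map from the face poset of $\Delta(\Lambda)$ to $\Po\cup\{\emptyset\}$. Let $U\neq0$ be balanced. Then $J(U)$ does not contain all simple modules, so $s_v>0$ for some $v\in V_0$. By Lemma \ref{lem:balanced}(2) and \eqref{eq:Lbal}, we get $L(U)\neq\emptyset$. So a non-zero object with empty location has type III. By Proposition \ref{prop:monotone}(1), these objects form a union of connected components of the face poset.

Redefine $L$ on those components to be a fixed vertex of $K$. We obtain an order-preserving map to $\Po$. By Lemma \ref{lem:ext}(1), the assignment $\sigma\mapsto\bigoplus_{w\in\sigma}u_w$ takes values in presilting objects. By \eqref{eq:Lbal}, it is a section of our map.
\end{proof}

\begin{remark}\label{rem:bricks}
The picture group of \cite{Bor26} is the subgroup of $\pi_1(\X_\Lambda)$ generated by loops $0\leftarrow W\to0$, where $W$ is an object of $\W_\Lambda$ with a single simple object. In Setup \ref{setup:K}, neither $0$ nor such a $W$ contains $M$, since $M$ has at least two non-isomorphic bricks as direct summands. So $\lambda$ sends these loops to the base point. It follows that $\pi_1(K)$ is a retract even of the quotient of $\pi_1(\X_\Lambda)$ by the normal closure of this subgroup. Our construction does not decide whether the subgroup itself can have torsion.
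\end{remark}

\end{document}
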